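\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{main}{Theorem~\ref{t:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iC}{\mathcal{C}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iK}{\mathcal{K}}
\newcommand{\iM}{\mathcal{M}}
\newcommand{\udim}{\overline{\dim}_B\,}
\newcommand{\ldim}{\underline{\dim}_B\,}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{The dimensions of microsets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A78, 28A80; Secondary 28A05, 37B10}
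\keywords{microset, Hausdorff dimension, box dimension, analytic set, orbit closure}

\begin{abstract}
A \emph{microset} of a compact set $K\subset\R^d$ is a Hausdorff limit of magnified pieces of $K$ that meets the open unit cube. Balka, Elekes, and Kiss showed that the possible ranges of the Hausdorff and box dimensions on the microsets of a non-empty compact set are exactly the analytic subsets of $[0,d]$ with a least and a greatest element.

We give a short, self-contained proof. In place of a space of fractals that have to be glued together, we use a single set defined by binary digit restrictions. The dimensions of its microsets are read off from the shifts of one sequence.
\end{abstract}
\maketitle

\section{Introduction}

Microsets, which go back to Furstenberg \cite{Fu}, record everything that can be seen in the limit when a compact set is magnified. Throughout, $d\geq1$ is an integer and $Q=[0,1]^d$. The remaining notation is collected in Section~\ref{s:prelim}.

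\begin{definition}
A compact set $E$ meeting $(0,1)^d$ is a \emph{microset} of the compact set $K\subset\R^d$ if $(\lambda_kK+u_k)\cap Q\to E$ in the Hausdorff metric for suitable $\lambda_k\geq1$ and $u_k\in\R^d$. We write $\iM_K$ for the family of microsets of $K$.
\end{definition}

From now on $\dim$ stands for any one of the Hausdorff, lower box, and upper box dimensions, which satisfy
\begin{equation}\label{e:ineq}
\dim_H E\leq\ldim E\leq\udim E.
\end{equation}
The existence of a microset of largest dimension comes from Furstenberg's work \cite[Theorem~5.1]{Fu}. Fraser, Howroyd, K\"aenm\"aki, and Yu \cite[Theorem~1.1]{FHKY} found one of smallest dimension.

\begin{theorem}[Furstenberg; Fraser--Howroyd--K\"aenm\"aki--Yu]\label{t:ext}
For every non-empty compact $K\subset\R^d$, the function $\dim$ has a maximum and a minimum on $\iM_K$.
\end{theorem}

It is also shown in \cite[Theorem~1.3]{FHKY} that every $F_\sigma$ subset of $[0,d]$ with a least and a greatest element is the range of $\dim_H$ on some $\iM_K$. Balka, Elekes, and Kiss \cite{BEK} then determined all possible ranges. The purpose of this note is to give a simpler proof of their result.

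\begin{main}[Main Theorem; Balka--Elekes--Kiss]
For a non-empty set $A\subset[0,d]$ the following conditions are equivalent:
\begin{enumerate}
\item $A=\{\dim E:E\in\iM_K\}$ for some compact $K\subset\R^d$;
\item $A$ is analytic, $\inf A\in A$, and $\sup A\in A$;
\item $A=\{\dim_H E:E\in\iM_K\}$ for some compact $K\subset\R^d$ all of whose microsets satisfy $\dim_H E=\udim E$.
\end{enumerate}
\end{main}

The substance of the theorem is the construction in $(2)\Rightarrow(3)$. The proof in \cite{BEK} builds a family of sets defined by digit restrictions, and describes the limits of magnifications of varying members of that family. It then assembles countably many members into one compact set. For this last step, \cite[Lemma~3.11]{BEK}, it reruns the proof of \cite[Theorem~1.3]{FHKY}, which places shrinking copies of the members along an auxiliary self-similar set and analyses the microsets of the union.

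We avoid the assembly by putting the members of the family at different \emph{scales} rather than at different \emph{places}. Their digit patterns are written into one sequence $x$, starting at the positions $2^j$, and $K$ is simply the digit set of $x$. Magnifying $K$ amounts to shifting $x$. So the only geometry needed is Lemma~\ref{l:zoom}, and the rest is an elementary statement about sequences, Theorem~\ref{t:seq}. We also need no theory of balanced sequences: we work with two real letters and round once at the end.

Three ingredients are taken from \cite{BEK}: the use of digit sets, the statement of Lemma~\ref{l:code} (for which we give a shorter proof), and the idea of alternating long stretches of the two extreme densities.

The Main Theorem is proved in Section~\ref{s:range}. As in \cite{BEK}, Theorem~\ref{t:ext} enters only in $(1)\Rightarrow(2)$, and a reader willing to quote it may stop there. Section~\ref{s:ext} supplies a direct proof of it, so that the whole argument rests on textbook facts. Section~\ref{s:open} recalls a problem that we do not address.

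\section{Preliminaries}\label{s:prelim}

We use the maximum norm on $\R^d$, and all cubes are axis parallel. Let $o$ be the centre of $Q$. The space $\iK(Q)$ of non-empty compact subsets of $Q$ is compact in the Hausdorff metric. A non-empty set of reals is \emph{analytic} if it is a continuous image of $\omega^\omega$, where $\omega=\{0,1,\dots\}$. Images of Borel sets under Borel maps between Polish spaces are analytic. See \cite[Sections~4 and~14]{Ke} for these facts, and \cite{Fa} for the dimensions and the mass distribution principle. The Hausdorff content $\iH^s_\infty(E)$ is the infimum of $\sum_i(\diam U_i)^s$ over all countable covers $\{U_i\}$ of $E$.

The next fact is well known, see \cite{MM}.

\begin{fact}\label{f:borel}
On $\iK(Q)$, the function $\iH^s_\infty$ is upper semicontinuous for each $s>0$, and $\dim$ is Borel.
\end{fact}

\begin{proof}
An open cover of $E$ also covers all sets close to $E$. Hence $\iH^s_\infty(E)$ is upper semicontinuous, and so is the least number $N_n(E)$ of open cubes of side $2^{-n}$ covering $E$. The box dimensions are the lower and upper limits of $n^{-1}\log_2N_n$. Finally, $\dim_HE<t$ if and only if $\iH^s_\infty(E)=0$ for some rational $s\in(0,t)$.
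\end{proof}

For $x\in[0,1]^\omega$ let $(Tx)(i)=x(i+1)$, and let $\Omega(x)$ be the closure of $\{T^mx:m\in\omega\}$ in the product topology. Put
\[
S_n(x)=\sum_{i<n}x(i)\quad\text{and}\quad\varrho(x)=\lim_{n\to\infty}\frac{S_n(x)}{n}.
\]
If the limit exists, it is called the \emph{density} of $x$. We write $2^\omega$ and $2^{<\omega}$ for the infinite and finite binary sequences, and $z\restriction n$ for the first $n$ terms of $z$.

The \emph{digit set} of $x\in2^\omega$ is
\[
D(x)=\Big\{\sum_{i=0}^\infty x(i)2^{-i-1}e_i:\ e_i\in\{0,1\}^d\Big\}\in\iK(Q).
\]
Splitting the sum after $m$ terms gives
\begin{equation}\label{e:split}
2^mD(x)=V+D(T^mx),\quad\text{where }V\subset\Z^d\text{ and }\#V=2^{dS_m(x)}.
\end{equation}
Since $V$ depends only on $x\restriction m$, the map $x\mapsto D(x)$ is continuous. The following computation is standard.

\begin{fact}\label{f:dim}
If $x\in2^\omega$ has a density, then $\dim_HU=\udim U=d\varrho(x)$ for every non-empty relatively open $U\subset D(x)$.
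\end{fact}

\begin{proof}
By \eqref{e:split}, $D(x)$ is covered by $2^{dS_m(x)}$ cubes of side $2^{-m}$, so $\udim U\leq d\varrho(x)$. Choosing the $e_i$ independently and uniformly defines a measure $\mu$ on $D(x)$ with $\mu(U)>0$. A set of diameter at most $2^{-m}$ meets at most $3^d$ of these cubes, so its measure is at most $3^d2^{-dS_m(x)}$. The mass distribution principle yields $\dim_HU\geq d\varrho(x)$.
\end{proof}

\section{Microsets with prescribed dimensions}\label{s:range}

We first reduce the construction to a question about sequences, and then answer that question.

\subsection{The microsets of a digit set}
Here we show that the dimension of a microset of $D(x)$ depends only on the corresponding shifts of $x$.

\begin{lemma}\label{l:zoom}
Let $x\in2^\omega$, and let $E=\lim_k(\lambda_kD(x)+u_k)\cap Q$ be a microset of $D(x)$. Put $m_k=\lfloor\log_2\lambda_k\rfloor$. If $T^{m_k}x\to y$ and $y$ has a density, then $\dim_HE=\udim E=d\varrho(y)$.
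\end{lemma}

\begin{proof}
Let $c_k=\lambda_k2^{-m_k}\in[1,2)$. By \eqref{e:split}, the set $\lambda_kD(x)+u_k$ is a union of translates of $c_kD(T^{m_k}x)$, one in each of certain cubes of a grid of mesh $c_k$. At most $3^d$ of these translates meet $Q$; let $F_k$ be their union. Along a subsequence, their number is constant, their translation vectors converge, and $c_k\to c\in[1,2]$. Then $F_k\to F$, where $F$ is a finite union of translates of $cD(y)$. Since $F_k\cap Q\to E$, we have
\[
F\cap(0,1)^d\subset E\subset F.
\]
As $E$ meets $(0,1)^d$, it therefore contains a non-empty relatively open subset of one of the translates forming $F$. Fact~\ref{f:dim} now gives both $\dim_HE\geq d\varrho(y)$ and $\udim E\leq\udim F=d\varrho(y)$.
\end{proof}

\subsection{A sequence with prescribed limiting densities}
This subsection is devoted to Theorem~\ref{t:seq}. We begin with a version of \cite[Lemma~3.8]{BEK}. Its proof uses the usual binary coding of $\omega^\omega$; deleting final zeros is a device that also appears in \cite{AC}.

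\begin{lemma}\label{l:code}
For every non-empty analytic $B\subset\R$ there is a map $\varphi\colon2^{<\omega}\to B$ such that $\overline\varphi(z)=\lim_n\varphi(z\restriction n)$ exists for all $z\in2^\omega$, and $\overline\varphi(2^\omega)=B$.
\end{lemma}

\begin{proof}
The set $P\subset2^\omega$ of sequences with infinitely many ones is homeomorphic to $\omega^\omega$, so there is a continuous surjection $f\colon P\to B$. For $s\in2^{<\omega}$, obtain $s^*\in P$ by deleting the final zeros of $s$ and appending $111\dots$. Put $\varphi(s)=f(s^*)$. If $z\in P$, then $(z\restriction n)^*\to z$, so $\overline\varphi(z)=f(z)$. If $z\notin P$, then $(z\restriction n)^*$ is eventually constant, so $\overline\varphi(z)$ exists and lies in $B$.
\end{proof}

\begin{theorem}\label{t:seq}
Let $B\subset[0,1]$ be analytic, with least element $a$ and greatest element $b$. Then there is an $x\in2^\omega$ such that every member of $\Omega(x)$ has a density, and $\varrho(\Omega(x))=B$.
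\end{theorem}

\begin{proof}
We find such a sequence $w$ in $\{a,b\}^\omega$ first, and round it afterwards. Call $p\geq1$ a \emph{descent} of a sequence $v$ if $v(p-1)>v(p)$.

Take $\varphi$ from Lemma~\ref{l:code}. For $z\in2^\omega$ define $w_z\in\{a,b\}^\omega$ as follows. For each $n\in\omega$, fill the $2n+1$ positions in $[n^2,(n+1)^2)$ with a run of $a$'s followed by a run of $b$'s, either possibly empty. Use the least number of $b$'s that makes the sum of this block at least $(2n+1)\varphi(z\restriction n)$. This is possible since $a\leq\varphi\leq b$, and the excess is at most $1$. Thus $S_{n^2}(w_z)=n^2\overline\varphi(z)+o(n^2)$, whence
\[
\varrho(w_z)=\overline\varphi(z).
\]
Moreover, $z\mapsto w_z$ is continuous, and every descent of $w_z$ is a square.

Choose $z_1,z_2,\ldots\in2^\omega$ so that every point of $2^\omega$ is the limit of a subsequence. Define
\[
w(2^j+i)=w_{z_j}(i)\quad\text{for }0\leq i<j,\qquad w=b\quad\text{at all other positions}.
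\]
At most $j^2$ of the first $2^{j+1}$ terms differ from $b$, so $\varrho(w)=b$. Every descent of $w$ in $[2^j,2^{j+1})$ has the form $2^j+n^2$. Also,
\begin{equation}\label{e:limit}
\text{if }j_k\to\infty\text{ and }z_{j_k}\to z,\text{ then }T^{2^{j_k}}w\to w_z.
\end{equation}
Hence $\Omega(w)$ contains every $w_z$, so every element of $B$ is the density of a member of $\Omega(w)$.

Conversely, let $T^{m_k}w\to v$. We show that $\varrho(v)$ exists and belongs to $B$. If $(m_k)$ has a bounded subsequence, then $v$ is a shift of $w$, and $\varrho(v)=b$. If $v$ has at most one descent, then it is eventually constant, and $\varrho(v)\in\{a,b\}$. So assume that $m_k\to\infty$ and that $v$ has two descents $p<p+\ell$. For large $k$, both $m_k+p$ and $m_k+p+\ell$ are descents of $w$. Either a power of $2$ lies between them, or they equal $2^j+n^2$ and $2^j+N^2$ with $n<N$, in which case $\ell=N^2-n^2>n$. In both cases $m_k+p$ is within $\ell^2$ of a power of $2$. Passing to a subsequence, we may therefore assume that $m_k=2^{j_k}+r$ with a fixed $r\in\Z$, that $j_k\to\infty$, and that $z_{j_k}\to z$. By \eqref{e:limit} we have $v(i)=w_z(i+r)$ for all $i\geq|r|$. Hence $\varrho(v)=\overline\varphi(z)\in B$.

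Finally, round $w$ in the way that mechanical words are defined \cite[Chapter~2]{Lo}:
\[
x(n)=\lfloor S_{n+1}(w)\rfloor-\lfloor S_n(w)\rfloor\in\{0,1\}.
\]
Then $|S_n(T^mx)-S_n(T^mw)|\leq1$ for all $m$ and $n$. So if $T^{m_k}x\to y$ and $T^{m_k}w\to v$, then $\varrho(y)$ exists and equals $\varrho(v)$. By compactness, every $y\in\Omega(x)$ and every $v\in\Omega(w)$ occurs in such a pair. Thus $x$ is as required.
\end{proof}

\subsection{Proof of the Main Theorem}
It remains to combine the two previous subsections.

\begin{theorem}[Main Theorem]\label{t:main}
Let $\dim$ be $\dim_H$, $\underline{\dim}_B$, or $\overline{\dim}_B$. For a non-empty set $A\subset[0,d]$ the following conditions are equivalent:
\begin{enumerate}
\item $A=\{\dim E:E\in\iM_K\}$ for some compact $K\subset\R^d$;
\item $A$ is analytic, $\inf A\in A$, and $\sup A\in A$;
\item $A=\{\dim_H E:E\in\iM_K\}$ for some compact $K\subset\R^d$ all of whose microsets satisfy $\dim_H E=\udim E$.
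\end{enumerate}
\end{theorem}

\begin{proof}
$(3)\Rightarrow(1)$ follows from \eqref{e:ineq}.

$(1)\Rightarrow(2)$. The limits of sets of the form $(\lambda K+u)\cap Q$ with $\lambda\geq1$ form a closed subset of $\iK(Q)$, and the sets meeting $(0,1)^d$ form an open one. So their intersection $\iM_K$ is Borel, and $A$ is analytic by Fact~\ref{f:borel}. Theorem~\ref{t:ext} gives $\inf A,\sup A\in A$.

$(2)\Rightarrow(3)$. Apply Theorem~\ref{t:seq} to $B=\{t/d:t\in A\}$, and let $K=D(x)$. Let $E\in\iM_K$, with magnification factors $\lambda_k$, and put $m_k=\lfloor\log_2\lambda_k\rfloor$. Along a subsequence, $T^{m_k}x$ converges to some $y\in\Omega(x)$. By Lemma~\ref{l:zoom},
\[
\dim_HE=\udim E=d\varrho(y)\in A.
\]
Conversely, given $t\in A$, choose $m_k$ such that $T^{m_k}x\to y$ with $d\varrho(y)=t$, and fix any $q\in K$. The sets $(2^{m_k}(K-q)+o)\cap Q$ all contain $o$, so a subsequence of them converges to a microset $E$. By Lemma~\ref{l:zoom} again, $\dim_HE=t$.
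\end{proof}

\begin{remark}
By \eqref{e:limit}, the exponents $m_k$ in the last step can be chosen to tend to infinity. So every value in $A$ is obtained by zooming in indefinitely at any prescribed point of $K$.
\end{remark}

\section{The largest and the smallest microset}\label{s:ext}

For completeness, we now prove Theorem~\ref{t:ext}. No novelty is claimed for this section. Iterating a local covering or packing is the usual approach, see \cite[Section~3]{FHKY} and \cite[Proposition~5.7]{KOR}. For the use of Hausdorff content in this context see also \cite{KR}.

Fix a non-empty compact set $K\subset\R^d$. A \emph{$K$-cube} is a closed cube $I$ with centre in $K$ and side length $|I|\in(0,1]$. Let $K_I$ be the image of $K\cap I$ under the homothety of ratio $1/|I|$ taking $I$ onto $Q$. The closure $\iC$ of the family of all $K_I$ is compact. Its members contain $o$, so $\iC\subset\iM_K$.

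\begin{lemma}\label{l:sup}
If $\dim_HE<s$ for all $E\in\iM_K$, then $\sup_{E\in\iM_K}\udim E<s$.
\end{lemma}

\begin{proof}
Let $E\in\iC$ and $\dim_HE<t<s$. Cover $E$ by finitely many open cubes whose sides satisfy $\sum r_i^t\leq4^{-t}$. They also cover every $K_I$ close enough to $E$, and each one that meets $K_I$ lies in a cube of side $2r_i$ centred in $K_I$. By compactness, finitely many such covers serve all $K_I$. Taking the largest of their exponents, we obtain $t<s$ and $\delta>0$ such that, for every $K$-cube $I$, the set $K\cap I$ has a finite cover by $K$-cubes $J$ with
\[
\delta|I|\leq|J|\leq|I|/2\quad\text{and}\quad\sum|J|^t\leq|I|^t.
\]

Let $\eps\in(0,1)$. Start from $I$, and keep replacing each cube of side greater than $\eps|I|$ by its cover. This ends with a cover of $K\cap I$ by cubes $J$ with $\delta\eps|I|\leq|J|\leq\eps|I|$ and $\sum|J|^t\leq|I|^t$. There are at most $(\delta\eps)^{-t}$ of them. The part of $K$ in any cube of side at most $1$ is covered by at most $2^d$ $K$-cubes of the same side. Hence, for $\lambda\geq1$, every set $(\lambda K+u)\cap Q$ is covered by at most $2^d(\delta\eps)^{-t}$ closed cubes of side $\eps$. This property passes to limits, so $\udim E\leq t$ for all $E\in\iM_K$.
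\end{proof}

\begin{lemma}\label{l:inf}
If $\udim E>s\geq0$ for all $E\in\iM_K$, then $\inf_{E\in\iM_K}\dim_HE>s$.
\end{lemma}

\begin{proof}
Let $E=\lim K_{I_k}\in\iC$. Halving the cubes $I_k$ about their centres and passing to a subsequence gives a microset similar to a subset of $E\cap[\frac14,\frac34]^d$. So this intersection has upper box dimension greater than $s$. Hence, for some $t>s$ and $r\in(0,\frac14)$, it contains at least $r^{-t}$ points with mutual distances greater than $2r$. Every $K_I$ close enough to $E$ has as many such points in $[\frac18,\frac78]^d$. The cubes of side $r$ centred at them lie in $Q$ and are more than $r$ apart. By compactness of $\iC$, we obtain $t>s$ and $\delta>0$ with the following property: for every $K$-cube $I$ there is an $r\in(0,\frac14)$ such that $I$ contains at least $r^{-t}$ $K$-cubes of side $r|I|$, at mutual distances at least $\delta|I|$.

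Iterate this from $I$, always dividing the mass equally. We get a non-atomic probability measure $\mu$ on a Cantor set $C\subset K\cap I$, with $\mu(J)\leq(|J|/|I|)^t$ for each cube $J$ of the construction. If $U\subset C$ has at least two points, then the smallest such $J$ containing $U$ satisfies $\delta|J|\leq\diam U$. Thus $\mu(U)\leq(\diam U)^t(\delta|I|)^{-t}$, and so
\[
\iH^t_\infty(K\cap I)\geq(\delta|I|)^t\quad\text{for every $K$-cube }I.
\]

Now let $E=\lim(\lambda_kK+u_k)\cap Q$ be any microset. As $E$ meets $(0,1)^d$, there is an $\eps>0$ such that, for large $k$, some cube of side $\eps$ centred in $\lambda_kK+u_k$ lies in $Q$. Therefore $\iH^t_\infty((\lambda_kK+u_k)\cap Q)\geq(\delta\eps)^t$. Fact~\ref{f:borel} gives $\iH^t_\infty(E)>0$, so $\dim_HE\geq t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ext}]
Suppose that the supremum $s$ of $\dim$ on $\iM_K$ is not attained. By \eqref{e:ineq}, Lemma~\ref{l:sup} applies and shows that this supremum is less than $s$, a contradiction. Lemma~\ref{l:inf} handles the infimum in the same way.
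\end{proof}

\section{An open problem}\label{s:open}

The packing dimension $\dim_P$ lies between $\dim_H$ and $\overline{\dim}_B$. Hence the implication $(2)\Rightarrow(1)$ and Theorem~\ref{t:ext} hold for it as well. However, $\dim_P$ is not a Borel function \cite{MM}, and our argument does not address the following question from \cite[Section~5]{BEK}.

\begin{problem}[Balka--Elekes--Kiss]
Can $\{\dim_PE:E\in\iM_K\}$ fail to be analytic for a compact set $K\subset\R^d$?
\end{problem}

\end{document}
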